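\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\lcm}{lcm}

\title{Minimum Extension Degrees for Reed--Solomon Codes:\\
A Short Proof of the Quadratic Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Reed--Solomon codes of length $n$ and dimension $k\ge3$ in
which every symbol can be repaired linearly from any $d$ others at the
cut-set bound. Put $s=d-k+1$, and let $Q_s(n)$ be the least product of
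$n$ pairwise coprime integers that are all at least $s$. Li proved that,
for large $d$, the least extension degree of such a code equals
$sQ_s(n)$ when $n\le(1-\varepsilon)d^2$ and is smaller when
$n\ge(1+\varepsilon)d^2$. We give a short proof of this theorem.
A one-paragraph induction replaces the covering inequality of Hu and
Zhang and the structure theorem behind it. A harmonic sum then gives a
single estimate that covers all cases of the original argument.
The only outside inputs beyond elementary algebra are the dual-code
description of linear repair and the prime number theorem. On the
equality side, the proof allows $\varepsilon$ to be of order
$\log\log d/\log d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Reed--Solomon Repair and the Cut-Set Bound}

Let $K=\F_q$ and $F=\F_{q^\ell}$. A Reed--Solomon (RS) code of dimension
$k$ over $F$ stores the values of a polynomial of degree less than $k$
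at $n$ distinct points of $F$. When one value is lost, $d$ of the other
nodes, called helpers, each send a $K$-linear function of their own
value. The cut-set bound of Dimakis et al.~\cite{DGW} says that exact
recovery needs at least
\[
 \frac{d\ell}{s},\qquad s=d-k+1,
\]
symbols of $K$ in total. For a prime power $q$ and integers
$3\le k<d<n$, let $L_q(n,k,d)$ be the least $\ell$ for which some RS
code meets this bound for every lost value and every set of $d$ helpers.

Two arithmetic quantities govern $L_q$. The first is $Q_s(m)$, the least
product of $m$ pairwise coprime integers that are all at least $s$,
with $Q_s(0)=1$. For the second, let $(a_i)_{i\in I}$ be positive
integers with $|I|>D\ge1$, and write
\[
 a_J=\lcm(a_j:j\in J)\quad(J\subseteq I),\qquad a_\varnothing=1.
\]
The tuple is \emph{$(D,s)$-feasible} if
\begin{equation}\label{eq:feasible}
 \frac{a_{J\cup\{i\}}}{a_J}=\frac{a_i}{\gcd(a_i,a_J)}\ge s
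 \qquad(J\subseteq I,\ |J|=D,\ i\in I\setminus J).
\end{equation}
Shrinking $J$ cannot decrease this ratio, so the inequality then holds
for all $|J|\le D$. Let $\Delta_s(n,d)$ be the least value of $a_I$ over
$(d,s)$-feasible tuples with $|I|=n$.

\subsection{Previous Results}

Guruswami and Wootters~\cite{GW} described linear repair of RS codes in
terms of spaces of polynomials. Tamo, Ye, and Barg~\cite{TYB} gave the
first RS codes that meet the cut-set bound, together with a
super-exponential lower bound on $\ell$. Qiu et al.~\cite{QFFX} removed
a congruence condition from that construction.

Exact values were found by Li~\cite{Li} and by Fang, Qiu, Xia, and
Fu~\cite{FQXF}. Both papers study the fields generated by cross ratios
of the evaluation points. Fang et al.\ proved
$L_q\le s\Delta_s(n,d)\le sQ_s(n)$, showed that equality holds when
$d(d+2)\ge4(n+1)$, and used affine planes to show that it fails for
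large $n$. Li then located the change at $n=(1+o(1))d^2$
\cite[Theorem~16]{Li}. We know of no other proof of that theorem.

Li's lower bound depends on recent work on cover-free families.
Erd\H{o}s, Frankl, and F\"uredi~\cite{EFF} conjectured that a
$d$-cover-free family with more sets than points needs about $d^2$
points. Huang and Liu~\cite{HL} proved this, and Hu and Zhang~\cite{HZ}
proved the stronger bound $(d+1)^2$. Both proofs use a theorem of
Stehl\'ik on critical set systems (see \cite[Lemma~2.1]{HZ}). Li quotes
the weighted covering inequality \cite[Lemma~2.2]{HZ} and averages it
over subsets of a variable size $h$. The argument then divides into
three cases. Two of them use different choices of $h$, and the third
uses a separate bound from~\cite{FQXF}.

\subsection{Our Results}

We prove Li's theorem in full, with a rate on the equality side.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1$ there is $d_0(\varepsilon)$ such that, for
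every prime power $q$ and all $3\le k<d<n$ with $d\ge d_0(\varepsilon)$,
\begin{align}
 n\le(1-\varepsilon)d^2
 &\quad\Longrightarrow\quad L_q(n,k,d)=s\Delta_s(n,d)=sQ_s(n),
 \label{eq:lower}\\
 n\ge(1+\varepsilon)d^2
 &\quad\Longrightarrow\quad L_q(n,k,d)<sQ_s(n).
 \label{eq:upper}
\end{align}
Moreover, there are absolute constants $C_0$ and $d_1$ such that
\eqref{eq:lower} holds with $\varepsilon=C_0\log\log d/\log d$ for all
$d\ge d_1$.
\end{theorem}

The proof is simpler than that of~\cite{Li} in three ways.

\begin{enumerate}
\item \emph{A direct proof of the covering inequality.}
We choose a random point of a smallest set and apply induction
(Lemma~\ref{lem:transversal}). Neither~\cite{HZ} nor Stehl\'ik's theorem
is needed.

\item \emph{One estimate in place of three cases.}
The powers of a prime form a chain, and the total contribution of a
chain is at most a harmonic sum. This replaces the averaging over
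$h$-subsets. The resulting inequality (Theorem~\ref{thm:cost}) is strong
enough over the whole parameter range.

\item \emph{Short proofs of the coding steps.}
The field constraints follow quickly once the interpolation set is
allowed to vary (Lemma~\ref{lem:field}). The repair subspaces exist by a
greedy count (Lemma~\ref{lem:split}).
\end{enumerate}

The overall plan is not new. Cross-ratio fields, the degree lost on
deleting a point, and the passage to an integer tuple come
from~\cite{Li,FQXF}. Summing reciprocals in a double count comes
from~\cite{HZ}. Treating small sets one at a time and splitting the
primes at a threshold both appear in \cite[Section~V]{Li}. The
constructions are those of~\cite{TYB,FQXF}. Everything we need from
these papers is proved below. The other results of~\cite{Li}, on small
$d$, coordinate counts, and nonlinear repair, are not treated here.

\subsection{Organization of the Paper}

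Section~\ref{sec:prelim} collects the preliminaries, and
Section~\ref{sec:construction} constructs codes from feasible tuples.
Section~\ref{sec:field} goes in the other direction and extracts a tuple
from a code. Section~\ref{sec:quadratic}, which contains the main new
arguments, proves~\eqref{eq:lower}. Section~\ref{sec:strict}
proves~\eqref{eq:upper}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

This section records the description of linear repair, one property of
cross ratios, and a growth estimate for $Q_s$.

\subsection{Notation and Finite Fields}

The standing assumption $3\le k<d<n$ gives $2\le s\le d-2$ and $n\ge5$.
Logarithms are natural, $p$ denotes a prime, $p_j$ is the $j$th prime,
and $v_p$ is the $p$-adic valuation. We write $F[X]_{<s}$ for the
polynomials over $F$ of degree less than $s$. Recall that
$\F_{q^a}\subseteq\F_{q^b}$ if and only if $a\mid b$. Hence elements of
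degrees $a_j$ $(j\in J)$ over $K$ generate a field of degree $a_J$.

\subsection{Repair Spaces}

Let $A\subseteq F$ be the set of $n$ evaluation points. A \emph{repair
instance} is a pair $(c,H)$ with $c\in A$, $H\subseteq A\setminus\{c\}$,
and $|H|=d$. For a set $\cP$ of polynomials, put
$\cP(x)=\{g(x):g\in\cP\}$. A \emph{repair space} for $c$ is a
$K$-subspace $\cP\subseteq F[X]_{<s}$ with $\dim_K\cP=\ell$ and
$\cP(c)=F$. The following is \cite[Theorem~4]{GW}, applied to the code
punctured to $H\cup\{c\}$, which has redundancy $s$.

\begin{proposition}[Guruswami--Wootters]\label{prop:GW}
The least number of $K$-symbols downloaded by a $K$-linear exact repair
scheme for $(c,H)$ is the minimum of $\sum_{x\in H}\dim_K\cP(x)$ over
repair spaces $\cP$ for $c$.
\end{proposition}

For a repair space $\cP$ and an $s$-subset $Y\subseteq H$, the
evaluation map
\begin{equation}\label{eq:eval}
 \cP\longrightarrow\prod_{y\in Y}\cP(y)
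\end{equation}
is injective, so $\sum_{y\in Y}\dim_K\cP(y)\ge\ell$. Averaging over $Y$
gives the cut-set bound $\sum_{x\in H}\dim_K\cP(x)\ge d\ell/s$. We call
$(c,H)$ \emph{optimal} if some $\cP$ attains equality. For such a $\cP$,
every map \eqref{eq:eval} is bijective. Comparing two sets $Y$ that
differ in one point then shows that
\begin{equation}\label{eq:equal}
 \dim_K\cP(x)=\ell/s\qquad(x\in H).
\end{equation}

\subsection{Cross Ratios}

The cross ratio of distinct $u,v,w,x\in F$ is
\[
 \chi(u,v,w,x)=\frac{(w-v)(x-u)}{(w-u)(x-v)}.
\]
For $C\subseteq F$, let $T(C)$ be the field generated over $K$ by all
cross ratios of points of $C$. If $u,v,w\in C$ are distinct, then
\begin{equation}\label{eq:anchor}
 T(C)=K\bigl(\chi(u,v,w,x):x\in C\setminus\{u,v,w\}\bigr).
\end{equation}
Indeed, the field $E$ on the right lies in $T(C)$. The M\"obius map
$x\mapsto\chi(u,v,w,x)$ sends $u,v,w$ to $0,\infty,1$, so it sends $C$
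into $E\cup\{\infty\}$. M\"obius maps preserve cross ratios, and cross
ratios of points of $E\cup\{\infty\}$ lie in $E$. Thus
$T(C)\subseteq E$.

\subsection{Coprime Products}

\begin{lemma}\label{lem:Q}
For $0\le m<n$, we have $Q_s(m)<Q_s(m+1)\le p_{n+s}\,Q_s(m)$.
\end{lemma}

\begin{proof}
Deleting an entry from a minimizing $(m+1)$-tuple gives the first
inequality. The interval $[s,p_{n+s}]$ contains at least $m+1$ primes.
They cannot all divide $Q_s(m)$, since that would give
$Q_s(m+1)\le Q_s(m)$. Append one that does not to a minimizing
$m$-tuple.
\end{proof}

\section{Existence of Codes Attaining the Cut-Set Bound}
\label{sec:construction}

This section turns a feasible tuple into a code.

\subsection{Splitting Subspaces}

The next lemma is a special case of a result of Aggarwal and
Ram~\cite[Corollary~2.4]{AR}; see~\cite{QFFX} for an explicit
construction. A count of Gilbert--Varshamov type is enough to prove it.

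\begin{lemma}\label{lem:split}
Let $E$ be a subfield of $F$ with $s\mid[F:E]$, and let $\alpha\in F$
have degree at least $s$ over $E$. Then
$F=U\oplus\alpha U\oplus\cdots\oplus\alpha^{s-1}U$ for some $E$-subspace
$U$.
\end{lemma}

\begin{proof}
Let $U$ be a maximal $E$-subspace for which the sum
$W=U+\alpha U+\cdots+\alpha^{s-1}U$ is direct. Suppose $W\ne F$. The
codimension of $W$ is a multiple of $s$, so $|F|\ge|E|^s|W|$. Each of
the $|E|^s-1$ nonzero polynomials $g\in E[X]_{<s}$ has $g(\alpha)\ne0$,
so exactly $|W|$ elements $u\in F$ satisfy $g(\alpha)u\in W$. Some $u$
therefore satisfies none of these conditions. Then
$u,\alpha u,\ldots,\alpha^{s-1}u$ are linearly independent modulo $W$,
and $U+Eu$ contradicts the maximality of $U$.
\end{proof}

\subsection{The General Upper Bound}

\begin{proposition}[{\cite{FQXF}}]\label{prop:exist}
We have $L_q(n,k,d)\le s\Delta_s(n,d)\le sQ_s(n)$.
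\end{proposition}

\begin{proof}
Pairwise coprime integers that are at least $s$ form a feasible tuple,
which gives the second inequality. For the first, let $(a_i)_{i\in I}$
be $(d,s)$-feasible with $|I|=n$, and put $b=a_I$ and $\ell=sb$. Choose
$\alpha_i\in\F_{q^b}\subseteq F$ of degree $a_i$ over $K$. Feasibility
forces the $a_i$ to be distinct, so the $\alpha_i$ are distinct. Use
them as evaluation points.

Given $J\subseteq I$ with $|J|=d$ and $i\notin J$, put
$E=K(\alpha_j:j\in J)$. Then $s\mid[F:E]$, and $\alpha_i$ has degree
$a_{J\cup\{i\}}/a_J\ge s$ over $E$. Take $U$ from Lemma~\ref{lem:split}
with $\alpha=\alpha_i$, and let $\cP$ consist of the polynomials of
degree less than $s$ with coefficients in $U$. Then $\dim_K\cP=\ell$ and
$\cP(\alpha_i)=F$. For $j\in J$, the space $\cP(\alpha_j)=U$ has
$K$-dimension $b$. Thus every repair instance is optimal.
\end{proof}

\section{Field Constraints and Degree Tuples}\label{sec:field}

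This section shows that a code with $\ell<sQ_s(n)$ yields a feasible
tuple in which certain entries have a small least common multiple.

\subsection{Constraints from One Repair Instance}

The following lemma is proved in both~\cite{Li} and~\cite{FQXF}. The use
of the stabilizer of a helper space goes back to~\cite{TYB}.

\begin{lemma}\label{lem:field}
If $(c,H)$ is optimal, then $b=\ell/s$ is an integer, and
\[
 T(H)\subseteq\F_{q^b},\qquad [T(H\cup\{c\}):T(H)]\ge s.
\]
\end{lemma}

\begin{proof}
Let $\cP$ attain the cut-set bound. By \eqref{eq:equal}, $b$ is an
integer. For an $s$-subset $Y\subseteq H$, let $\lambda_y$ $(y\in Y)$ be
the Lagrange basis polynomials on $Y$. Since \eqref{eq:eval} is onto,
\begin{equation}\label{eq:interp}
 \cP(x)=\sum_{y\in Y}\lambda_y(x)\cP(y)\qquad(x\in F).
\end{equation}
If $x\in H\setminus Y$, the left side and every summand have
dimension $b$. Hence
\begin{equation}\label{eq:align}
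 \cP(x)=\lambda_y(x)\cP(y)\qquad(y\in Y,\ x\in H\setminus Y).
\end{equation}
Also, $\lambda_u/\lambda_v$ is a constant multiple of $(X-v)/(X-u)$.
For distinct $u,v\in Y$ and distinct $w,x\notin Y$, this gives
\begin{equation}\label{eq:ratio}
 \frac{\lambda_u(w)\lambda_v(x)}{\lambda_v(w)\lambda_u(x)}
 =\chi(u,v,w,x).
\end{equation}

Varying $Y$ in \eqref{eq:align} shows that the spaces $\cP(x)$, $x\in H$,
are scalar multiples of one another. They therefore have the same
stabilizer $E=\{\gamma\in F:\gamma\cP(x)\subseteq\cP(x)\}$. This is a
subring of $F$ containing $K$, hence a field. Each $\cP(x)$ is an
$E$-space, so $[E:K]\mid b$. Now let $u,v,w,x\in H$ be distinct. As
$2\le s\le d-2$, we can choose $Y$ to contain $u,v$ and avoid $w,x$.
By \eqref{eq:align},
\[
 \frac{\lambda_u(w)}{\lambda_v(w)}\cP(u)=\cP(v)
 =\frac{\lambda_u(x)}{\lambda_v(x)}\cP(u),
\]
so $\chi(u,v,w,x)\in E$ by \eqref{eq:ratio}. Thus
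$T(H)\subseteq E\subseteq\F_{q^b}$.

For the second claim, fix $Y$, $u\in Y$, and $w\in H\setminus Y$.
Equations \eqref{eq:interp} and \eqref{eq:align} give
$F=\cP(c)=\sum_{y\in Y}(\lambda_y(c)/\lambda_y(w))\cP(w)$. Dividing by
the coefficient for $y=u$ and using \eqref{eq:ratio}, we obtain
\[
 F=\cP(w)+\sum_{v\in Y\setminus\{u\}}\chi(u,v,w,c)\,\cP(w).
\]
A basis of $\cP(w)$ over $T(H)$ therefore spans $F$ over
$T(H\cup\{c\})$. Comparing dimensions gives
$sb/[T(H\cup\{c\}):K]\le b/[T(H):K]$, as required.
\end{proof}

\subsection{From a Code to a Tuple}

Call an index $i$ of a $(D,s)$-feasible tuple $(a_i)_{i\in I}$
\emph{deficient} if $a_I/a_{I\setminus\{i\}}<s$.

\begin{proposition}\label{prop:reduce}
Suppose $L_q(n,k,d)<sQ_s(n)$. Then there is a $(d-3,s)$-feasible tuple
of length $n-3$ whose set $Z$ of deficient indices satisfies
\[
 Z\ne\varnothing,\qquad a_Z\le p_{n+s}^{\,|Z|+3}.
\]
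\end{proposition}

\begin{proof}
Take a code with $\ell<sQ_s(n)$ in which every repair instance is
optimal, and put
\[
 t=[T(A):K],\qquad S_i=[T(A):T(A\setminus\{i\})]\quad(i\in A).
\]
Any four points of $A$ lie in a helper set, so Lemma~\ref{lem:field}
gives $t\le\ell/s<Q_s(n)$.

Let $B=\{u,v,w\}$ be any three points of $A$, and put $I=A\setminus B$.
For $i\in I$, let $a_i$ be the degree of $\chi(u,v,w,i)$ over $K$.
By \eqref{eq:anchor}, $[T(B\cup J):K]=a_J$ for every $J\subseteq I$.
Lemma~\ref{lem:field} with $H=B\cup J$ shows that $(a_i)_{i\in I}$ is
$(d-3,s)$-feasible. Moreover, $a_I=t$ and $a_{I\setminus\{i\}}=t/S_i$.
For distinct $i,j\in I$, it follows that $t=\lcm(t/S_i,t/S_j)$, that is,
$\gcd(S_i,S_j)=1$.

Since $n\ge5$, we can choose $B$ to avoid any two given points. Thus all
$n$ numbers $S_i$ are pairwise coprime divisors of $t$. As $t<Q_s(n)$,
one of them is less than $s$. Fix $B$ avoiding the corresponding point.
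Then $Z=\{i\in I:S_i<s\}$ is nonempty.

For $j\in I\setminus Z$, the number $a_Z$ divides
$a_{I\setminus\{j\}}=t/S_j$, so $S_j$ divides $t/a_Z$. These
$n-3-|Z|$ divisors are pairwise coprime and at least $s$.
By Lemma~\ref{lem:Q},
\[
 \frac{t}{a_Z}\ge Q_s(n-3-|Z|)
 \ge\frac{Q_s(n)}{p_{n+s}^{\,|Z|+3}}
 >\frac{t}{p_{n+s}^{\,|Z|+3}}.\qedhere
\]
\end{proof}

\section{Equality below the Transition}\label{sec:quadratic}

This section proves a lower bound on $a_Z$ and compares it with
Proposition~\ref{prop:reduce}.

\subsection{A Transversal Inequality}

The next lemma is the uniformly weighted case of \cite[Lemma~2.2]{HZ},
in dual form and with a free parameter $\theta$. The parameter is what
makes a direct induction work. The choice of a smallest set is modeled
on the minimum-degree proof of the Caro--Wei bound for independent sets.

\begin{lemma}\label{lem:transversal}
Let $N_1,\ldots,N_m$ be nonempty subsets of a finite set $V$, not
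necessarily distinct, and let $\theta>0$. Then some $X\subseteq V$ meets
every $N_j$ and satisfies
\begin{equation}\label{eq:transversal}
 2|X|\le\theta|V|+\frac1\theta\sum_{j=1}^m\frac1{|N_j|}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, taking $X=\varnothing$ when $m=0$. Let $N_1$ be
a smallest set, put $e=|N_1|$, and choose $x\in N_1$ uniformly at
random. Discard the sets containing $x$, and replace each surviving set
$N_j$ by $N_j\setminus N_1$. Write $c_j=|N_j\cap N_1|$. If $c_j=e$, as
happens for $j=1$, then $N_j$ never survives. If $c_j<e$, then
$N_j\setminus N_1$ is nonempty, and $N_j$ survives with probability
$1-c_j/e$. Its expected contribution to the new sum of reciprocals is
\[
 \frac{1-c_j/e}{|N_j|-c_j}\le\frac{1-c_j/|N_j|}{|N_j|-c_j}
 =\frac1{|N_j|}.
\]
For some $x$, the sum of reciprocals therefore drops by at least $1/e$.
The new sets lie in $V\setminus N_1$, so the right side of
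\eqref{eq:transversal} drops by at least $\theta e+1/(\theta e)\ge2$.
Add $x$ to the set that the induction hypothesis gives for the new
family.
\end{proof}

\begin{remark}\label{rem:weighted}
The same proof works if the points have positive weights, the sizes of
$V$ and the $N_j$ are measured by weight, and $x$ is chosen in
proportion to its weight. Optimizing $\theta$ then recovers
\cite[Lemma~2.2]{HZ} in full. We do not use this.
\end{remark}

\subsection{The Cost of Deficient Indices}

\begin{theorem}\label{thm:cost}
Let $(a_i)_{i\in I}$ be $(D,s)$-feasible, and let $Z$ be a set of
$z\ge1$ deficient indices. Put $R=D+1$. Then
\begin{equation}\label{eq:cost}
 \sum_p\min\{v_p(a_Z),\,1+\log z\}\ \ge\ \frac{R^2z}{z+2R}.
\end{equation}
\end{theorem}

\begin{proof}
For $i\in Z$ and $p\mid a_i$, define
\[
 e(p,i)=|\{j\in Z:v_p(a_j)\ge v_p(a_i)\}|\ge1.
\]
We sum $1/e(p,i)$ over these pairs in two ways.

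\smallskip\noindent\emph{The sum for a fixed index.}
Fix $i\in Z$. Say that $j\in I\setminus\{i\}$ \emph{absorbs} a prime
$p\mid a_i$ if
\[
 v_p(a_j)\ge\min\{v_p(a_i),\,v_p(a_{I\setminus\{i\}})\}.
\]
Suppose that every prime $p\mid a_i$ is absorbed by a member of
$J\subseteq I\setminus\{i\}$. Then
$\gcd(a_i,a_J)=\gcd(a_i,a_{I\setminus\{i\}})$, and so
$a_{J\cup\{i\}}/a_J=a_I/a_{I\setminus\{i\}}<s$. Feasibility therefore
forces $|J|\ge R$.

We construct such a set $J$. Each $p\mid a_i$ is absorbed by at least
one index, namely any $j\ne i$ that maximizes $v_p(a_j)$. It is also
absorbed by every member of
\[
 N_p=\{j\in Z\setminus\{i\}:v_p(a_j)\ge v_p(a_i)\},
 \qquad |N_p|=e(p,i)-1.
\]
Put $\theta=R/z$. For each $p\mid a_i$ with $2\theta|N_p|\le1$, place
one absorbing index in $J$. Meet the remaining sets $N_p$ by
Lemma~\ref{lem:transversal} with $V=Z\setminus\{i\}$. Reading $1/0$ as
$\infty$, we get
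\[
 2R\le2|J|\le\theta z+\sum_{p\mid a_i}
       \min\Bigl\{2,\frac1{\theta|N_p|}\Bigr\}
 \le R+\sum_{p\mid a_i}\frac{2+1/\theta}{1+|N_p|}.
\]
The last step holds because the minimum $\mu$ satisfies $\mu\le2$ and
$\mu|N_p|\le1/\theta$. Since $2+1/\theta=(z+2R)/R$, this says that
\begin{equation}\label{eq:index}
 \sum_{p\mid a_i}\frac1{e(p,i)}\ge\frac{R^2}{z+2R}.
\end{equation}

\smallskip\noindent\emph{The sum for a fixed prime.}
Fix $p$, and list the indices $i\in Z$ with $p\mid a_i$ in nonincreasing
order of $v_p(a_i)$. The $m$th index has $e(p,i)\ge m$, so the sum of
the terms $1/e(p,i)$ is at most $1+\frac12+\cdots+\frac1z\le1+\log z$.
Next, if exactly $m$ of these indices have a given valuation, then each
has $e(p,i)\ge m$, and together they contribute at most $1$. At most
$v_p(a_Z)$ positive valuations occur. Hence
\begin{equation}\label{eq:prime}
 \sum_{i\in Z:\,p\mid a_i}\frac1{e(p,i)}\le\min\{v_p(a_Z),\,1+\log z\}.
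\end{equation}
Summing \eqref{eq:index} over $i$ and \eqref{eq:prime} over $p$
proves \eqref{eq:cost}.
\end{proof}

\subsection{Completion of the Lower Bound}

\begin{proof}[Proof of \eqref{eq:lower} and the last assertion of
Theorem~\ref{thm:main}]
Put $\eta=\log\log d/\log d$. Below, $d$ exceeds an absolute constant,
and all implied constants are absolute. Suppose that
\[
 0<\varepsilon\le\tfrac12,\qquad n\le(1-\varepsilon)d^2,\qquad
 L_q(n,k,d)<sQ_s(n).
\]
We show that $\varepsilon=O(\eta)$.

Take the tuple and the set $Z$ from Proposition~\ref{prop:reduce}. Put
$z=|Z|$ and $R=d-2$. Since $1\le z\le d^2$, we have
$1+\log z\le3\log d$. For any real $x>1$, the primes $p\le x$ thus
contribute at most $3x\log d$ to the left side of \eqref{eq:cost}. The
primes $p>x$ contribute at most $\log a_Z/\log x$. Hence
\[
 R^2\le\Bigl(1+\frac{2R}z\Bigr)
 \Bigl(3x\log d+\frac{(z+3)\log p_{n+s}}{\log x}\Bigr).
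\]
Put $y=z+9d$ and $x=y/(\log d)^2$, so that $x>3$. We have
\[
 1+\frac{2R}z\le\frac yz,\qquad
 \Bigl(1+\frac{2R}z\Bigr)(z+3)\le y,\qquad
 \frac{y^2}z=z+18d+\frac{81d^2}z\le100d^2.
\]
Therefore
\begin{equation}\label{eq:final}
 (d-2)^2\le\frac{300d^2}{\log d}
   +\frac{y\log p_{n+s}}{\log\bigl(y/(\log d)^2\bigr)}.
\end{equation}
The function $x/\log x$ increases for $x\ge3$, so we may replace $y$ in
\eqref{eq:final} by its upper bound $(1-\varepsilon)d^2+9d$. The last
denominator is then $2\log d-O(\log\log d)$. Since $n+s\le2d^2$ and
$p_j=O(j\log j)$, we also have
$\log p_{n+s}\le2\log d+O(\log\log d)$. Dividing by $d^2$ gives
\[
 1\le1-\varepsilon+O(\eta),
\]
which is the claim.

Choose $C_0$ larger than the implied constant, and $d_1$ large enough
that the above applies and $C_0\eta\le1/2$ for $d\ge d_1$. If $d\ge d_1$
and $n\le(1-C_0\eta)d^2$, then $L_q(n,k,d)\ge sQ_s(n)$.
Proposition~\ref{prop:exist} now gives both equalities in
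\eqref{eq:lower}. Since $\eta\to0$, this covers every fixed
$\varepsilon$, with a threshold depending only on $\varepsilon$.
\end{proof}

\section{Strict Improvement above the Transition}\label{sec:strict}

This section uses the affine-plane cover-free family of~\cite{EFF},
which was first applied to this problem in~\cite{FQXF}.

\begin{proof}[Proof of \eqref{eq:upper}]
Let $r$ be the least prime greater than $d$. The prime number theorem
gives $r=(1+o(1))d$. For $d$ large in terms of $\varepsilon$, the
hypothesis $n\ge(1+\varepsilon)d^2$ thus implies $n\ge r^2+1$.

Take $r^2+1$ of the $r^2+r$ lines of the plane $\F_r^2$. Add
$n-r^2-1$ new points, each forming a singleton set. This gives $n$ sets
$B_1,\ldots,B_n$ on $n-1$ points. None is covered by $d$ others: a line
has $r>d$ points and meets each other set at most once, and a singleton
meets no other set.

Label the points with the entries of a minimizing tuple for $Q_s(n-1)$,
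and let $a_i$ be the product of the labels in $B_i$. If $|J|=d$ and
$i\notin J$, then $a_{J\cup\{i\}}/a_J$ is the product of the labels in
the nonempty set $B_i\setminus\bigcup_{j\in J}B_j$, so it is at least
$s$. The tuple is therefore $(d,s)$-feasible, and all its entries divide
$Q_s(n-1)$. By Proposition~\ref{prop:exist} and Lemma~\ref{lem:Q},
\[
 L_q(n,k,d)\le s\Delta_s(n,d)\le sQ_s(n-1)<sQ_s(n).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The lower side of the quadratic transition follows from one greedy
induction and one double count. Together with the affine-plane
construction, it places the least length with $L_q(n,k,d)<sQ_s(n)$
between $(1-O(\log\log d/\log d))d^2$ and $r^2+1$, where $r$ is the
least prime above $d$. This holds uniformly in $q$ and $k$. The argument
does not determine that length exactly, and it does not settle the
conjecture of~\cite{FQXF} that $L_q(n,k,d)=s\Delta_s(n,d)$ for all
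parameters.

\end{document}
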